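\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[Kinetic Mean Field Games with local congestion]{A compactness approach to first order kinetic Mean Field Games with congestion in physical space}
\author{Claude}
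\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study deterministic mean field games in which agents control their acceleration and pay a congestion cost depending on their velocity $v$ and on the value $\rho$ of the spatial density at their position. Such games are in general neither potential nor monotone. We prove that Nash equilibria exist, in every dimension, for every time horizon and without smallness conditions, and that they yield weak solutions of the kinetic mean field games system. The result covers the cost $(1+|v|^2)\rho^\alpha$ for every $\alpha>0$. When agents control their velocity instead, this cost admits arbitrarily oscillating equilibria as soon as $\alpha>2$. Inertia rules this out: the densities of equilibria are strongly compact, and equilibria of nonlocal games converge to local ones along subsequences. The compactness is derived from the optimality of individual trajectories, with no bound on the phase space density. For costs of product form we also prove a fractional Sobolev estimate valid for all equilibria.
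\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean field games (MFG) were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} as continuum models for Nash equilibria among very many players. What can be proved about such a game depends largely on how the cost sees the distribution of the players. If it sees only a regularized version of it, a fixed point argument gives existence with no structural hypothesis. If it depends locally on the density, one has to pass to the limit in nonlinear functions of that density. Idiosyncratic noise provides the compactness needed for this. For deterministic games, the general global theory relies instead on a potential structure or on monotonicity.

In this paper we show that \emph{inertia} is another source of compactness, and we use it to solve deterministic local games that have neither structure. The MFG system reads
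\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
-\partial_t u-v\cdot D_xu+H(x,v,D_vu)=\ell(x,v,\rho(t,x)), & \text{in }(0,T)\times\T^d\times\R^d,\\[2pt]
\partial_t m+v\cdot D_xm-{\rm div}_v\big(mD_pH(x,v,D_vu)\big)=0, & \text{in }(0,T)\times\T^d\times\R^d,\\[2pt]
\rho=\int_{\R^d}m\dd v,\qquad m(0)=m_0,\qquad u(T)=G. &
\end{array}\right.
\end{equation}
Agents have a position $x$ and a velocity $v$, and they control their acceleration. They hinder each other when they are at the same place, whatever their velocities, and the cost of crossing a crowd depends on how fast they move. Typical examples are
\begin{equation}\label{eq:examples}
\ell=(1+|v|^2)\rho^\alpha\qquad\text{and}\qquad \ell=|v|^2\rho^\alpha+\rho^\beta .
\end{equation}
These are the usual congestion costs of crowd motion. As soon as $\partial_\rho\ell$ depends on $v$, the coupling is not the derivative of a functional and violates the Lasry--Lions condition (Remark \ref{rem:nonmono}).

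\medskip
\noindent{\bf Review of the literature.}
\medskip

Games with control on the acceleration and regularizing couplings are studied in \cite{AMMT20,AMMT22,BC,CM}. Local couplings have been considered for the \emph{phase space} density $m$. Our starting point is the work of Griffin-Pickering and M\'esz\'aros \cite{GPM}, who construct weak solutions of the first order system with an increasing coupling $f(x,v,m)$ by convex duality and averaging lemmas. With a diffusion in $v$, weak solutions are obtained in \cite{Mim}. Ambrose, Griffin-Pickering and M\'esz\'aros \cite{AGM} treat non-separable local Hamiltonians without structural conditions, but they need both a diffusion in $v$ and a smallness condition. None of these methods applies to \eqref{eq:main}. There is no functional to minimize and no noise. Moreover, the cost does not penalize concentration in velocity, so $m$ may be a singular measure and averaging lemmas are not available.

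When agents control their velocity, weak solutions of first order potential games were constructed in \cite{Car,CG}. Non-separable Hamiltonians are treated by elliptic methods in \cite{Mun}, and by monotone operator methods in the recent work of Gomes and \"U\c{c}er \cite{GU}. Both require a monotonicity condition. For the congestion model of Lions \cite{Lio}, with quadratic cost $\rho^\alpha|v|^2$, that condition is $\alpha\le2$. The same restriction appears in the theory of Achdou and Porretta \cite{AP} for the model with diffusion. For minimal-time congestion games, existence is proved in \cite{MS} for a nonlocal interaction and in \cite{DMS} for a local interaction with noise. We know of no earlier global existence result for \eqref{eq:main} in which $\partial_\rho\ell$ depends on $v$.

\medskip
\noindent{\bf Description of the results.}
\medskip

Our main result, Theorem \ref{thm:main}, is that the local game has a Nash equilibrium. Besides growth and regularity conditions, we assume that $\ell$ increases with $\rho$ and that the quantity $\rho\,\partial^2_\rho\ell/\partial_\rho\ell$ varies by at most one as $v$ varies. This covers the first cost in \eqref{eq:examples} for every $\alpha>0$, and the second for $0<\alpha\le\beta\le\alpha+1$. The theorem also states that the densities of equilibria are strongly compact, and that equilibria of games with a small interaction range converge to local equilibria along subsequences. Although the density is only known to be in $L^q$, almost every agent is optimal against \emph{every} competing trajectory. Theorem \ref{thm:pde} shows that each equilibrium is in feedback form and solves \eqref{eq:main}. For product costs, Theorem \ref{thm:sobolev} gives a fractional Sobolev estimate on the density. Proposition \ref{prop:noinertia} shows that compactness and the estimate both fail without inertia, for the same congestion cost, when $\alpha>2$.

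The idea is the following. Suppose that a sequence of equilibrium densities oscillates on smaller and smaller scales. An agent can shift its trajectory by a tiny random vector at almost no cost, and it then samples the oscillations at random. So no agent pays more for congestion than it would at a randomly chosen nearby point (Proposition \ref{prop:key}). On the other hand, agents are by definition more often where the density is high. These two facts conflict, provided that the costs of different agents can be compared. Here inertia enters: velocities cannot follow the oscillations, so each agent evaluates them with a fixed function $\ell(x,v,\cdot)$. After normalizing these functions at the mean density, we obtain an inequality which forces the Young measure to be a Dirac mass (Lemma \ref{lem:rigid}).

Several ingredients come from earlier work. Estimates by translation of a minimizer go back to Brenier \cite{Bre} and were developed for variational MFG in \cite{CMS,PS,GM}; the kinetic translations we use appear in \cite{GPM}. We apply them to each agent's cost separately, since there is no global functional. Spreading a competitor over small balls and controlling it by a maximal function is an idea of Ambrosio and Figalli \cite{AF}, brought to MFG in \cite{CMS}. In those papers competitors must have an integrable maximal function, a restriction that we avoid by relaxing the cost. Reducing a Young measure to a Dirac mass is Tartar's strategy \cite{Tar}, and rescaling the players' costs by positive weights is in the spirit of Rosen \cite{Ros}.

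Our equilibria are in mixed strategies, and we prove uniqueness of the density only when $\ell$ is independent of $v$. The terminal cost and the cost of acceleration do not depend on the density. We do not know whether existence holds for every increasing $\ell$; see Remark \ref{rem:sharp}.

\smallskip

Section \ref{sec:2} contains the assumptions and the statements. In Section \ref{sec:3} we solve the games with positive interaction range and derive a priori estimates. Strong compactness is proved in Section \ref{sec:4}, and the limit is shown to be an equilibrium in Section \ref{sec:5}. Section \ref{sec:6} derives the MFG system and Section \ref{sec:7} the Sobolev estimate. The appendix treats the game without inertia.

\section{Standing Assumptions and Main Results}\label{sec:2}

We write $Z=\T^d\times\R^d$, $z=(x,v)$, $\Omega=(0,T)\times\T^d$ and $\la v\ra=1+|v|$. Balls $B_R\subset\R^d$ are centred at the origin. We fix exponents $q,r>1$, with conjugates $q',r'$, and $k\geq0$. The letters $c,C$ denote positive constants.

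\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[(H1)] The Lagrangian $L\in C^1(Z\times\R^d)$ is strictly convex in its last variable, and
\[
c|a|^r\le L(z,a)\le C(\la v\ra^k+|a|^r),\qquad |D_zL|+|D_aL|\le C(1+L).
\]
\item[(H2)] The congestion cost $\ell:Z\times[0,\infty)\to[0,\infty)$ is continuous, and
\[
cs^{q-1}-C\le\ell(z,s)\le C\la v\ra^k(1+s^{q-1}).
\]
The function $\log(1+\ell(\cdot,s))$ is Lipschitz, uniformly in $s$. For each $z$, $\ell(z,\cdot)$ is $C^1$ on $(0,\infty)$ with $\partial_s\ell>0$.
\item[(H3)] For all $x,v,v'$, the function $\displaystyle s\mapsto s\,\frac{\partial_s\ell(x,v,s)}{\partial_s\ell(x,v',s)}$ is non-decreasing on $(0,\infty)$.
\item[(H4)] $G$ is continuous and $0\le G\le C\la v\ra^k$. The probability measure $m_0$ on $Z$ satisfies $m_0\le{\rm d}x\otimes\varpi$, where $\varpi$ is a finite measure on $\R^d$ with finite moments of all orders.
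\end{enumerate}
\end{assumption}

The Hamiltonian is $H(z,p)=\sup_a\{-a\cdot p-L(z,a)\}$. It is differentiable in $p$ by (H1). If $\ell$ is $C^2$ in $s$, then (H3) says that $s\,\partial_s^2\ell/\partial_s\ell$ varies by at most one as $v$ varies. Condition (H4) allows bounded densities with compact support or Gaussian decay, and also a crowd initially at rest.

\begin{example}
(i) Let $\ell=\kappa(z)s^\alpha$, where $\alpha>0$ is arbitrary, $\kappa\ge c$ has polynomial growth and $\log\kappa$ is Lipschitz. Then (H2) and (H3) hold with $q=\alpha+1$.

(ii) Condition (H3) holds for $\ell=\sum_i\kappa_i(z)s^{\alpha_i}$, with $\kappa_i\ge0$, if all $\alpha_i>0$ lie in an interval $[\alpha_0,\alpha_0+1]$. Indeed, $s^{1-\alpha_0}\partial_s\ell$ is then non-decreasing and $s^{-\alpha_0}\partial_s\ell$ is non-increasing. In particular (H2) and (H3) hold for $(1+|v|^2)s^\alpha+s^\beta$ if $|\alpha-\beta|\le1$, and for $|v|^2s^\alpha+s^\beta$ if $\alpha\le\beta\le\alpha+1$.
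\end{example}

\begin{remark}\label{rem:nonmono}
Suppose that $\ell_i(x):=\partial_s\ell(x,v_i,1)$ are continuous and $\ell_1<\ell_2$ at some point. Choose $A>B>0$ and a smooth $\phi\not\equiv0$ of mean zero such that $A\ell_1<B\ell_2$ on its support. Let $m={\rm d}x\otimes\frac12(\delta_{v_1}+\delta_{v_2})$ and $m'=m+\tau\phi\dd x\otimes(A\delta_{v_1}-B\delta_{v_2})$. For small $\tau\neq0$,
\[
\int\big(\ell(z,\rho')-\ell(z,\rho)\big)\dd(m'-m)=\tau^2(A-B)\int\phi^2(A\ell_1-B\ell_2)\dd x+o(\tau^2)<0 .
\]
So the coupling is not monotone. Its derivative at $m$ is not symmetric on the pair $\phi\dd x\otimes\delta_{v_1}$, $\phi\dd x\otimes\delta_{v_2}$, so it is not potential.
\end{remark}

Let $\Gamma=C([0,T];Z)$. A curve $\g=(x_\g,v_\g)$ is \emph{admissible} if $\dot x_\g=v_\g$ and $a_\g:=\dot v_\g\in L^r$. We set
\[
\cA(\g)=\int_0^TL(\g(t),a_\g(t))\dd t+G(\g(T)),
\]
and $\cA=+\infty$ on the other curves. A \emph{plan} is a probability measure $Q$ on $\Gamma$, concentrated on admissible curves, under which $\g(0)$ has law $m_0$. We denote by $m(t)$ the law of $\g(t)$ and by $\rho(t)$ the law of $x_\g(t)$.

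For $\e\in(0,1/4)$ let $\eta_\e$ be a smooth probability density supported in $B_\e$, and let $\eta_0=\delta_0$. Given a plan, put $\rho^\e(t)=\eta_\e*\rho(t)$. When $\e=0$ we always require that $\rho\in L^q(\Omega)$, and we fix a Borel representative. In all cases, for Borel $\phi\ge0$,
\begin{equation}\label{eq:law}
\int_\Gamma\int_0^T\!\!\int\phi(t,x_\g(t)+y)\,\eta_\e({\rm d}y)\dd t\dd Q=\int_\Omega\phi\,\rho^\e\dd x\dd t .
\end{equation}
The cost at interaction range $\e$ is
\[
J(\g)=\cA(\g)+\int_0^T\Phi(t,\g(t))\dd t,\qquad \Phi(t,z)=\int\ell\big(z,\rho^\e(t,x+y)\big)\,\eta_\e({\rm d}y).
\]
For $\e=0$ we have $\Phi=\ell(z,\rho(t,x))$, and $J$ depends on the representative. We therefore use the relaxed cost
\[
\cJ(\g)=\cA(\g)+\liminf_{R\downarrow0}\int_0^T\Phi_R(t,\g(t))\dd t,\qquad \Phi_R(t,z)=\fint_{B_R}\ell\big(z,\rho(t,x+y)\big)\dd y ,
\]
which does not. We have $\cJ=J$ everywhere if $\rho$ is bounded and continuous. In general $\cJ=J$ holds $Q$-almost everywhere (Lemma \ref{lem:regular}).

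\begin{definition}
A plan $Q$ is an \emph{equilibrium at range $\e>0$} if $Q$-almost every $\g$ minimizes $J$ among all admissible curves starting from $\g(0)$. It is a \emph{local equilibrium}, or an equilibrium at range $0$, if $\rho\in L^q(\Omega)$ and $Q$-almost every $\g$ minimizes $\cJ$ among all admissible curves starting from $\g(0)$.
\end{definition}

Since $m$ may be singular, the drift in \eqref{eq:main} needs a pointwise meaning. We say that $u(t,x,\cdot)$ has \emph{$L^1$-derivative} $p$ at $v$ if
\[
\fint_{B_R}|u(t,x,v+w)-u(t,x,v)-p\cdot w|\dd w=o(R)\qquad\text{as }R\to0 .
\]
For Sobolev functions this derivative exists and equals the weak one Lebesgue-almost everywhere \cite[Section 6.1]{EG}. The next definition follows that of \cite{GPM}, with this modification.

\begin{definition}\label{def:weak}
Let $u:[0,T]\times Z\to[0,\infty]$ be universally measurable, and let $m$ be a narrowly continuous curve of probability measures with $m(0)=m_0$ and $\rho\in L^q(\Omega)$. The pair $(u,m)$ is a \emph{weak solution} of \eqref{eq:main} if the following hold.
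\begin{enumerate}
\item[(i)] $u\in L^1_\loc([0,T]\times Z)$, $D_vu\in L^{r'}_\loc((0,T)\times Z)$, and $u(t,\cdot)\to G$ in $L^1_\loc(Z)$ as $t\uparrow T$.
\item[(ii)] $-\partial_tu-v\cdot D_xu+H(z,D_vu)\le\ell(z,\rho)$ in the sense of distributions.
\item[(iii)] The $L^1$-derivative $D_vu$ exists at ${\rm d}t\otimes m(t)$-almost every point. With this derivative, $D_pH(z,D_vu)\in L^r({\rm d}t\otimes m(t))$ and the continuity equation holds in the sense of distributions.
\item[(iv)] The energy equality holds, with all terms finite:
\[
\int_Zu(0,\cdot)\dd m_0=\int_ZG\dd m(T)+\int_0^T\!\!\int_Z\big[D_pH(z,D_vu)\cdot D_vu-H(z,D_vu)+\ell(z,\rho)\big]\dd m(t)\dd t .
\]
\end{enumerate}
\end{definition}

\subsection{Existence and Compactness}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass} there exists a local equilibrium. More precisely, equilibria exist at every range $\e\in(0,1/4)$, and if $Q_n$ are equilibria at ranges $\e_n\ge0$ with $\e_n\to0$, then a subsequence converges narrowly to a local equilibrium $Q$. Along this subsequence, $\rho_n^{\e_n}\to\rho$ strongly in $L^\beta(\Omega)$ for all $1\le\beta<q$.
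\end{theorem}

Given a local equilibrium, let $u(t,z)$ be the infimum of the relaxed cost, with integrals taken over $[t,T]$, among admissible curves with $\g(t)=z$.

\begin{theorem}\label{thm:pde}
Under Assumption \ref{ass}, for every local equilibrium $Q$ the pair $(u,m)$ is a weak solution of \eqref{eq:main}. Moreover, for $Q$-almost every $\g$ and almost every $t$,
\begin{equation}\label{eq:feedback}
a_\g(t)=-D_pH\big(\g(t),D_vu(t,\g(t))\big).
\end{equation}
\end{theorem}

\subsection{Regularity}

For product costs the compactness is quantitative.

\begin{theorem}\label{thm:sobolev}
In addition to Assumption \ref{ass}, let $\ell(z,s)=\kappa(z)f(s)$, with $\kappa\ge c$ and $\log\kappa$ Lipschitz. Set $\sigma=\frac13\min\{\frac{r-1}r,\frac{r-1}{q-1}\}$. There are $C,h_0>0$ such that every equilibrium, at any range $\e\geq0$, satisfies
\[
\int_{|h|^{1/3}}^{T-|h|^{1/3}}\!\!\int_{\T^d}\big(\rho^\e(t,x+h)-\rho^\e(t,x)\big)\big(f(\rho^\e(t,x+h))-f(\rho^\e(t,x))\big)\dd x\dd t\le C|h|^\sigma
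\]
for $|h|\le h_0$. The constants depend only on $d,T,\varpi$ and the constants in the hypotheses. In particular, if $f(s)=s^{q-1}$, every local equilibrium satisfies $\rho^{q/2}\in L^2_\loc((0,T);H^\beta(\T^d))$ for all $\beta<\sigma/2$.
\end{theorem}

These results are due to inertia. Consider the game on $\T^1$ in which agents control their velocity and pay
\begin{equation}\label{eq:noinertia}
\int_0^T\Big[\tfrac12(\dot x-b)^2+\big(1+\tfrac12\dot x^2\big)\rho(t,x)^\alpha\Big]\dd t+G(x(T)),
\end{equation}
with the congestion term relaxed as in $\cJ$.

\begin{proposition}\label{prop:noinertia}
Let $\alpha>2$. There are constants $0<s_1<1<s_2$, $b$ and $C$ with the following property. Let $\rho:\T^1\to\{s_1,s_2\}$ be any Borel function of mean one. Then there is a terminal cost $G\geq0$ with $\|G\|_{W^{1,\infty}}\le C$ for which the game \eqref{eq:noinertia} has an equilibrium with density $\rho$ at all times.
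\end{proposition}

Without inertia, bounded data therefore give neither compactness nor a gain of regularity. Now add $\frac12\ddot x^2$ to the running cost. Theorem \ref{thm:sobolev} then applies, uniformly over all these $\rho$ and $G$, for initial velocities taking values in a fixed finite set.

\section{A Priori Estimates and Games with Positive Range}\label{sec:3}

Let $X=\{\xi\in W^{2,r}(0,T;\R^d):\xi(0)=\dot\xi(0)=0\}$, with norm $\|\xi\|_X=\|\ddot\xi\|_{L^r}$. We write $\g+\xi=(x_\g+\xi,v_\g+\dot\xi)$, and $Y_z(t)=(x+tv,v)$ for the free trajectory. The admissible curves starting from $z$ are exactly the curves $Y_z+\xi$, $\xi\in X$.

By (H1) and (H4), the map $(z,\xi)\mapsto\cA(Y_z+\xi)$ is continuous on $Z\times X$. By Tonelli's theorem, $\cA$ is lower semicontinuous on $\Gamma$. By the Arzel\`a--Ascoli theorem, the sublevel sets of $\cA(\g)+|v_\g(0)|$ are compact.

\subsection{Regular curves}

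Let $\rho\in L^q(\Omega)$ be the spatial density of a plan, and put $P=1+\rho^{q-1}\in L^{q'}(\Omega)$. Let $M$ be the centred maximal operator in $x$, with radii at most one. It is bounded on $L^{q'}(\Omega)$. We call an admissible curve \emph{regular} on an interval $I$ if $\int_IMP(t,x_\g(t))\dd t<\infty$ and, for almost every $t\in I$,
\[
\lim_{R\to0}\fint_{B_R}|\rho(t,x_\g(t)+y)-\rho(t,x_\g(t))|^q\dd y=0 .
\]

\begin{lemma}\label{lem:regular}
(i) If $\g$ is regular on $I$, then for almost every $t\in I$
\begin{equation}\label{eq:lebesgue}
\lim_{R\to0}\fint_{B_R}\big|\ell(\g(t),\rho(t,x_\g(t)+y))-\Phi(t,\g(t))\big|\dd y=0,
\end{equation}
and $\Phi_R(\cdot,\g)\to\Phi(\cdot,\g)$ in $L^1(I)$. In particular $\cJ(\g)=J(\g)$ if $I=[0,T]$.

(ii) Let $Q'$ be a finite measure on admissible curves whose spatial density belongs to $L^q(\Omega)$. Then $Q'$-almost every $\g$ is regular and satisfies $\int_0^TM(MP)(t,x_\g(t))\dd t<\infty$.
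\end{lemma}

\begin{proof}
By (H2), for all $K,\theta>0$ there is $C$ such that $|\ell(z,s')-\ell(z,s)|\le\theta+C|s'-s|^q$ whenever $|v|,s\le K$ and $s'\geq0$. This gives \eqref{eq:lebesgue}. Since $\Phi_R\le C\la v\ra^kMP$, dominated convergence completes (i). Part (ii) follows from Lebesgue's differentiation theorem and H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:test}
Let $Q$ be an equilibrium at range $\e\ge0$ and let $\xi\in X$. Then, for $Q$-almost every $\g$,
\begin{align}
J(\g)&\le J(\g+\xi),\label{eq:testa}\\
J(\g)&\le J(Y_{\g(0)}+\xi).\label{eq:testb}
\end{align}
\end{lemma}

\begin{proof}
For $\e>0$ this is the definition. Let $\e=0$. Under $Q$, the curves $\g$ and $\g+\xi$ have spatial densities $\rho$ and $\rho(t,x-\xi(t))$. By (H4), the curves $Y_{\g(0)}+\xi$ have spatial density at most $\varpi(\R^d)$. Hence $\cJ=J$ on all three curves almost surely, by Lemma \ref{lem:regular}.
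\end{proof}

\subsection{Existence at positive range}

The following argument is that of \cite{CC,CM}.

\begin{proposition}\label{prop:eps}
For every $\e\in(0,1/4)$ there is an equilibrium at range $\e$.
\end{proposition}

\begin{proof}
For any plan $Q$, the function $\Phi=\Phi[Q]$ is continuous and $0\le\Phi\le C_\e\la v\ra^k$. If $Q_j\to Q$ narrowly, then $\Phi[Q_j]\to\Phi[Q]$ locally uniformly. By the direct method there is an optimal curve from each $z$. Comparison with $Y_z$ shows that all optimal curves lie in a closed set
\[
S=\{\g:\cA(\g)\le C'_\e\la v_\g(0)\ra^k\}
\]
independent of $Q$. The set $\mathcal K$ of plans concentrated on $S$ is convex, closed and tight, hence compact.

Suppose that $Q_j\to Q$, that $\g_j$ is optimal for $\Phi[Q_j]$, and that $\g_j\to\g$. Let $J_j$ and $J$ be the corresponding costs. For every $\xi\in X$,
\[
J(\g)\le\liminf_jJ_j(\g_j)\le\lim_jJ_j(Y_{\g_j(0)}+\xi)=J(Y_{\g(0)}+\xi).
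\]
So $\g$ is optimal for $\Phi[Q]$. In particular, the set of curves optimal for $\Phi[Q]$ is closed.

Let $\mathcal B(Q)\subset\mathcal K$ be the convex set of plans supported on that set. It is non-empty by measurable selection. Every point in the support of a narrow limit is a limit of points in the supports, so $\mathcal B$ has closed graph. The Kakutani--Fan--Glicksberg theorem gives $Q\in\mathcal B(Q)$.
\end{proof}

\subsection{Uniform estimates}

Let $Q$ be an equilibrium at range $\e\ge0$, and define
\[
\Lambda(\g)=1+J(\g)+|v_\g(0)|^r,\qquad W_\g(t)=1+L(\g(t),a_\g(t))+\Phi(t,\g(t)).
\]
The constants in the next two lemmas do not depend on $\e$ or $Q$.

\begin{lemma}\label{lem:apriori}
We have $\|\rho^\e\|_{L^q(\Omega)}+\|\Lambda\|_{L^{q'}(Q)}\le C$.
\end{lemma}

\begin{proof}
By \eqref{eq:testb} with $\xi=0$, and with $\g(0)=(x,v)$,
\[
J(\g)\le C\la v\ra^k\Big(1+\int_0^T\!\!\int\rho^\e(t,x+tv+y)^{q-1}\,\eta_\e({\rm d}y)\dd t\Big).
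\]
We take the norm of the right hand side in $L^{q'}({\rm d}x\otimes\varpi)$, integrating first in $x$. This gives $\|\Lambda\|_{L^{q'}(Q)}\le C(1+\|\rho^\e\|_{L^q}^{q-1})$. On the other hand, (H2) and \eqref{eq:law} give $\int J\dd Q\ge c\|\rho^\e\|_{L^q}^q-C$. Since $\|\rho^\e\|_{L^q}$ is finite, both bounds follow.
\end{proof}

We denote the cost obtained by sampling the density at a shifted point by
\[
\Phi^h(t,z)=\int\ell\big(z,\rho^\e(t,x+h+y)\big)\,\eta_\e({\rm d}y).
\]

\begin{lemma}\label{lem:shift}
Let $I=(t_0,t_1)$ with $0<t_0<t_1<T$, and let $\chi\in C^2([0,T])$ vanish outside $I$. Let $h\in\R^d$ satisfy $|h|\,\|\chi\|_{C^2}\le1$. Then, for $Q$-almost every $\g$,
\[
\int_I\Phi(t,\g(t))\dd t\le\int_I\Phi^{\chi(t)h}(t,\g(t))\dd t+C|h|\,\|\chi\|_{C^2}\int_IW_\g\dd t .
\]
\end{lemma}

\begin{proof}
Put $\theta=|h|\,\|\chi\|_{C^2}$. The states and controls of $\g$ and $\g+\chi h$ agree outside $I$, and differ by at most $C\theta$ on $I$. The functions $\log(1+L)$ and $\log(1+\ell(\cdot,s))$ are Lipschitz. So \eqref{eq:testa} with $\xi=\chi h$ gives, along $\g$,
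\[
\int_I(1+\Phi)\dd t\le e^{C\theta}\int_I(1+\Phi^{\chi h})\dd t+C\theta\int_I(1+L)\dd t .
\]
Multiply by $e^{-C\theta}$ and use $1-e^{-C\theta}\le C\theta$.
\end{proof}

\section{Strong Compactness of the Densities}\label{sec:4}

Let $Q_n$ be equilibria at ranges $\e_n\to0$. We write $\rho_n$ for $\rho_n^{\e_n}$, $\eta_n$ for $\eta_{\e_n}$, and $\Phi_n$, $J_n$ for the corresponding costs. By Lemma \ref{lem:apriori} we can pass to a subsequence with the following four properties.

\smallskip
(a) $Q_n\to Q$ narrowly. Since $\cA$ is lower semicontinuous, $Q$ is a plan.

(b) $\rho_n\rightharpoonup\rho$ in $L^q(\Omega)$, and $(\rho_n)$ generates a Young measure $(\nu_{t,x})$ on $[0,\infty)$, see \cite{Ball}. By \eqref{eq:law}, $\rho$ is the spatial density of $Q$. The measure $\nu_{t,x}$ has mean $\rho(t,x)$, and $\int_\Omega\int s^q\dd\nu_{t,x}\dd x\dd t<\infty$. If $I'$ is a compact time interval, continuous functions $g_n$ converge locally uniformly to $g$ on $I'\times\T^d\times[0,\infty)$, and $|g_n|\le C(1+s^\beta)$ with $\beta<q$, then
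\begin{equation}\label{eq:young}
\int_{I'}\!\int_{\T^d}g_n(t,x,\rho_n(t,x))\dd x\dd t\to\int_{I'}\!\int_{\T^d}\!\int g(t,x,s)\,\nu_{t,x}({\rm d}s)\dd x\dd t .
\end{equation}

(c) The measures $\|\rho_n(t)\|^q_{L^q(\T^d)}\dd t$ converge narrowly to a finite measure $\mu$ on $[0,T]$.

(d) Let $\lambda_n$ be the image of ${\rm d}t\otimes Q_n\otimes\eta_n$ under $(t,\g,y)\mapsto(t,\g,\rho_n(t,x_\g(t)+y))$. These measures are tight, because $\int s^{q-1}\dd\lambda_n=\|\rho_n\|_{L^q}^q$. They converge narrowly to a measure
\[
\lambda={\rm d}t\otimes Q({\rm d}\g)\otimes\pi_{t,\g}({\rm d}s).
\]

Thus $\nu_{t,x}$ is the law of the density at a random point near $(t,x)$, while $\pi_{t,\g}$ is the law of the density met by the agent $\g$. For $\phi\in C_c([0,T]\times\T^d\times[0,\infty))$, formula \eqref{eq:law} and uniform continuity give
\[
\int\phi(t,x_\g(t),s)\dd\lambda_n=\int_\Omega\rho_n\,\phi(t,x,\rho_n)\dd x\dd t+o(1).
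\]
Letting $n\to\infty$, we obtain
\begin{equation}\label{eq:bias}
\int\phi(t,x_\g(t),s)\dd\lambda=\int_\Omega\int s\,\phi(t,x,s)\,\nu_{t,x}({\rm d}s)\dd x\dd t .
\end{equation}
So, on average, agents meet the density with the size-biased law $s\nu/\rho$.

\subsection{The inequality given by optimality}

\begin{proposition}\label{prop:key}
For ${\rm d}t\otimes Q$-almost every $(t,\g)$,
\begin{equation}\label{eq:key}
\int\ell(\g(t),s)\,\pi_{t,\g}({\rm d}s)\le\int\ell(\g(t),s)\,\nu_{t,x_\g(t)}({\rm d}s).
\end{equation}
\end{proposition}

\begin{proof}
Fix $K>0$ and a non-negative $\psi\in C_b(\Gamma)$ which vanishes when $\sup_t|v_\g(t)|>K$. Fix $I=(t_0,t_1)$, where $0<t_0<t_1<T$ are not atoms of $\mu$. Let $\chi$ be smooth, with $0<\chi\le1$ on $I$ and $\chi=0$ elsewhere. Let $\zeta$ be a smooth probability density supported in $B_1$, and let $\zeta_R$ be its rescaling to $B_R$, viewed on the torus.

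For small $R>0$ we apply Lemma \ref{lem:shift} with $h=Re$. We integrate against $\psi Q_n$, and then against $\zeta(e)\dd e$. By Lemma \ref{lem:apriori},
\begin{equation}\label{eq:keyn}
\int\psi(\g)\mathbf 1_I(t)\,\ell(\g(t),s)\dd\lambda_n\le\int_I\int_{\T^d}g_n(t,x,\rho_n(t,x))\dd x\dd t+CR,
\end{equation}
where $C$ is independent of $n$ and $R$, and
\[
g_n(t,x,s)=\int_\Gamma\psi(\g)\,(\zeta_{R\chi(t)}*\eta_n)(x-x_\g(t))\,\ell(\g(t),s)\dd Q_n .
\]

\smallskip
{\bf The limit $n\to\infty$.} The integrand on the left of \eqref{eq:keyn} is non-negative and lower semicontinuous. So the lower limit of the left hand side is at least the same integral against $\lambda$.

On a compact interval $I'\subset I$ the kernels $\zeta_{R\chi(t)}$ are uniformly smooth. Hence $0\le g_n\le C(1+s^{q-1})$ there, and $g_n$ converges locally uniformly to the function defined in the same way with $Q$ and $\eta_0$. Thus \eqref{eq:young} applies on $I'$. By (H2) and H\"older's inequality, the contribution of $I\setminus I'$ is at most
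\[
C\int_{I\setminus I'}\big(1+\|\rho_n(t)\|_{L^q}^q\big)\dd t .
\]
Its upper limit in $n$ tends to zero as $I'\uparrow I$, because $t_0,t_1$ are not atoms of $\mu$. Setting $\Theta(t,x)(z)=\int\ell(z,s)\,\nu_{t,x}({\rm d}s)$, we conclude that
\begin{equation}\label{eq:keyR}
\int\psi\mathbf 1_I\,\ell(\g(t),s)\dd\lambda\le\int_{B_1}\!\zeta(e)\int_\Gamma\psi\int_I\Theta\big(t,x_\g(t)+R\chi(t)e\big)(\g(t))\dd t\dd Q\dd e+CR .
\end{equation}

\smallskip
{\bf The limit $R\to0$.} Let $E=C(\T^d\times\overline B_K)$. By (H2) and (b), $\Theta\in L^{q'}(\Omega;E)$. Replacing $R$ by $0$ in the integral on the right of \eqref{eq:keyR} changes it by at most
\[
\|\psi\|_\infty\|\rho\|_{L^q}\int_{B_1}\zeta(e)\,\big\|\Theta(t,x+R\chi(t)e)-\Theta(t,x)\big\|_{L^{q'}(\Omega;E)}\dd e .
\]
This tends to zero, by continuity of translations for each $t$ and dominated convergence.

We have proved \eqref{eq:key} after integration against $\psi(\g)\mathbf 1_I(t)\dd t\dd Q$, with both sides finite. Since $K$ and $\psi$ are arbitrary, and only countably many endpoints are excluded for $I$, it holds almost everywhere.
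\end{proof}

\subsection{Reduction of the Young measure}

The next lemma is the only place where (H3) is used.

\begin{lemma}\label{lem:rigid}
Fix $x\in\T^d$. Let $\nu$ be a probability measure on $[0,\infty)$ with finite $q$-th moment and mean $s_0>0$. Let $(v,\pi)$ be a random pair, consisting of a velocity and a probability measure on $[0,\infty)$, such that
\[
\mathbb E\,\pi=\frac s{s_0}\,\nu({\rm d}s),\qquad\int\ell(x,v,s)\dd\pi\le\int\ell(x,v,s)\dd\nu\quad\text{almost surely}.
\]
Then $\nu=\delta_{s_0}$.
\end{lemma}

\begin{proof}
Normalize the costs at $s_0$ by setting
\[
\ell_v(s)=\frac{\ell(x,v,s)-\ell(x,v,s_0)}{\partial_s\ell(x,v,s_0)} .
\]
By (H3), $s\ell_v'(s)/\ell_{v'}'(s)$ is non-decreasing, and it equals $s_0$ at $s=s_0$. Hence $\ell'_{v'}\le(s/s_0)\ell'_v$ for $s\ge s_0$, and $\ell'_{v'}\ge(s/s_0)\ell'_v$ for $0<s\le s_0$. Define $n(s)=\inf_v\ell'_v(s)$ for $s\ge s_0$, and $n(s)=\sup_v\ell_v'(s)$ for $0<s<s_0$. For every $v$ we then have
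\[
n\le\ell_v'\le\frac s{s_0}\,n\quad\text{on }[s_0,\infty),\qquad\qquad\frac s{s_0}\,n\le\ell'_v\le n\quad\text{on }(0,s_0).
\]
In particular, $n$ is a positive, locally bounded Borel function on $(0,\infty)$. Integrating from $s_0$, we obtain bounds that do not depend on $v$:
\begin{equation}\label{eq:sandwich}
F(s):=\int_{s_0}^sn(\tau)\dd\tau\ \le\ \ell_v(s)\ \le\ \frac1{s_0}\int_{s_0}^s\tau\,n(\tau)\dd\tau=:\widetilde F(s).
\end{equation}

For $s\le s_0$ we have $s|F(s)|\le s_0|\widetilde F(s)|\le s_0|\ell_v(0)|$. For $s\ge s_0$ we have $0\le s_0\widetilde F(s)\le sF(s)\le s\ell_v(s)\le C(1+s^q)$. So $sF$ and $\widetilde F$ are $\nu$-integrable, where $sF(s)$ is read as $0$ at $s=0$.

Almost surely $\pi(\{0\})=0$, and by \eqref{eq:sandwich}
\[
\int F\dd\pi\le\int\ell_v\dd\pi\le\int\ell_v\dd\nu\le\int\widetilde F\dd\nu .
\]
Taking expectations gives $\int(sF-s_0\widetilde F)\dd\nu\le0$. But
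\[
sF(s)-s_0\widetilde F(s)=\int_{s_0}^s(s-\tau)\,n(\tau)\dd\tau
\]
is strictly positive for every $s\ge0$ other than $s_0$. Hence $\nu=\delta_{s_0}$.
\end{proof}

\begin{proposition}\label{prop:strong}
We have $\rho_n\to\rho$ in $L^\beta(\Omega)$ for $1\le\beta<q$, and $\pi_{t,\g}=\delta_{\rho(t,x_\g(t))}$ almost everywhere.
\end{proposition}

\begin{proof}
Disintegrate ${\rm d}t\otimes Q$ with respect to $(t,x_\g(t))$, whose law is $\rho\dd x\dd t$. By \eqref{eq:bias}, for almost every $(t,x)$ with $\rho(t,x)>0$, the conditional mean of $\pi_{t,\g}$ is $s\,\nu_{t,x}({\rm d}s)/\rho(t,x)$. By Proposition \ref{prop:key}, Lemma \ref{lem:rigid} applies to the pair $(v_\g(t),\pi_{t,\g})$ under the conditional law. So $\nu_{t,x}=\delta_{\rho(t,x)}$.

The same holds where $\rho=0$, since $\nu_{t,x}$ then has mean zero. Therefore $\rho_n\to\rho$ in measure, and the $L^q$ bound gives convergence in $L^\beta$. Finally, if the mean of a random probability measure is a Dirac mass, the measure equals that mass almost surely.
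\end{proof}

\begin{remark}\label{rem:sharp}
The constant one in (H3) is optimal for Lemma \ref{lem:rigid}. Take two velocities with costs $s^\beta$ and $s^\alpha$, where $\alpha>\beta+1$. Let $\nu=\frac{1-\theta}2(\delta_1+\delta_2)+\theta\delta_S$, with $\theta=S^{-\vartheta}$ and $\beta+1<\vartheta<\alpha$. Give the atom of $s\nu$ at $2$ to the second velocity, and the other two atoms to the first. As $S\to\infty$, the second pays $2^\alpha$, while $\int s^\alpha\dd\nu\to\infty$. The first pays $1+o(1)$, while $\int s^\beta\dd\nu\to(1+2^\beta)/2$. Both inequalities thus hold for large $S$. We do not know whether such Young measures can be generated by equilibria.
\end{remark}

\section{Existence of a Local Equilibrium}\label{sec:5}

We first show that optimality against each fixed open-loop control implies optimality against all curves.

\begin{proposition}\label{prop:upgrade}
Let $Q$ be a plan with $\rho\in L^q(\Omega)$, and let $J$ be its cost at range $0$. Suppose that, for every $\xi\in X$, inequality \eqref{eq:testb} holds for $Q$-almost every $\g$. Then $Q$ is a local equilibrium.
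\end{proposition}

\begin{proof}
Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$, $0<\chi\le1$ on $(0,\infty)$ and $\chi=1$ on $[1,\infty)$. For $\xi\in X$, $\delta,\varrho>0$ and $e\in B_1$, set
\[
\xi^{\delta,\varrho,e}(t)=\chi(t/\delta-1)\,\xi(t)+\varrho\,\chi(t/\delta)\,e .
\]
As $e$ varies, these competitors first spread around the free trajectory, and only then move towards $\xi$. Let $X_0$ be a countable dense subset of $X$. By Fubini's theorem and Lemma \ref{lem:regular}, $Q$-almost every $\g$ has the following properties, where $z=(x,v)=\g(0)$. Both $\g$ and $Y_z$ are regular, and
\begin{equation}\label{eq:count}
J(\g)\le\fint_{B_1}J(Y_z+\xi^{\delta,\varrho,e})\dd e\qquad\text{for all }\xi\in X_0\text{ and all rational }\delta,\varrho>0 .
\end{equation}
Fix such a $\g$, and any admissible $\tilde\g=Y_z+\tilde\xi$ with $\cJ(\tilde\g)<\infty$. We must prove that $J(\g)\le\cJ(\tilde\g)$.

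Let $R_i\downarrow0$ realize the lower limit in $\cJ(\tilde\g)$, and fix $\theta\in(0,1/2)$. Choose rational numbers $\delta_i,\varrho_i$ and $\xi_i\in X_0$ such that
\[
\frac{R_i}\theta\le\delta_i^{2-1/r}\le\frac{2R_i}\theta,\qquad(1-\theta)R_i\le\varrho_i\le\Big(1-\frac\theta2\Big)R_i,\qquad\|\xi_i-\tilde\xi\|_X+\|\xi_i-\tilde\xi\|_\infty\le\frac{\theta R_i}2 .
\]
Write $\g_i^e=Y_z+\xi_i^{\delta_i,\varrho_i,e}$, and let $x_i^e$ be its position. The number $b_i=\|\ddot\xi_i\|_{L^r(0,2\delta_i)}$ tends to zero. On $[0,2\delta_i]$, H\"older's inequality gives
\[
|\dot\xi_i|\le Cb_i\delta_i^{1-1/r},\qquad|\xi_i|\le Cb_i\delta_i^{2-1/r}.
\]
In particular $|\xi_i|\le\varrho_i$ on this interval for large $i$. Moreover, uniformly in $e$,
\begin{equation}\label{eq:close}
\|\xi_i^{\delta_i,\varrho_i,e}-\tilde\xi\|_X\le\|\xi_i-\tilde\xi\|_X+Cb_i+C\varrho_i\delta_i^{-2+1/r}\le C\theta+o(1).
\end{equation}
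By continuity of $\cA$, it follows that $\limsup_i\sup_e\cA(\g_i^e)\le\cA(\tilde\g)+\omega(\theta)$, where $\omega(\theta)\to0$ as $\theta\to0$. The velocities of the curves $\g^e_i$ are uniformly bounded.

It remains to estimate the congestion. Let $e$ be uniform in $B_1$. For $0<t\le\delta_i$, the point $x^e_i(t)$ is uniform in a ball centred at $x+tv$. For $\delta_i\le t\le2\delta_i$, it is uniform in a ball of radius $\varrho_i$ contained in $x+tv+\overline B_{2\varrho_i}$. Since $Y_z$ is regular,
\[
\int_0^{2\delta_i}\!\fint_{B_1}\Phi(t,\g^e_i(t))\dd e\dd t\le C\int_0^{2\delta_i}MP(t,x+tv)\dd t\to0 .
\]
For $t\ge2\delta_i$, the point $x_i^e(t)$ is uniform in a ball of radius $\varrho_i\geq(1-\theta)R_i$ contained in $x_{\tilde\g}(t)+B_{R_i}$. By \eqref{eq:close} and the Lipschitz bound in (H2),
\[
\fint_{B_1}\big(1+\Phi(t,\g_i^e(t))\big)\dd e\le e^{C\theta+o(1)}(1-\theta)^{-d}\big(1+\Phi_{R_i}(t,\tilde\g(t))\big).
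\]
Insert these estimates in \eqref{eq:count} and let $i\to\infty$. We find
\[
T+J(\g)\le\cA(\tilde\g)+\omega(\theta)+e^{C\theta}(1-\theta)^{-d}\big(T+\cJ(\tilde\g)-\cA(\tilde\g)\big).
\]
Letting $\theta\to0$ gives $\cJ(\g)=J(\g)\le\cJ(\tilde\g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:eps} and \ref{prop:strong}, it remains to prove that the limit $Q$ of Section \ref{sec:4} is a local equilibrium. Let $J$ be its cost at range $0$. Fix $\xi\in X$ and a non-negative $\psi\in C_b(\Gamma)$. Put $j_n(z)=J_n(Y_z+\xi)$ and $j(z)=J(Y_z+\xi)$. By \eqref{eq:testb},
\begin{equation}\label{eq:limit}
\int\psi\,\cA\dd Q_n+\int\psi(\g)\,\ell(\g(t),s)\dd\lambda_n\le\int\psi(\g)\,j_n(\g(0))\dd Q_n .
\end{equation}
Both integrands on the left are non-negative and lower semicontinuous. Since $\pi_{t,\g}=\delta_{\rho(t,x_\g(t))}$, the lower limit of the left hand side is at least $\int\psi J\dd Q$.

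For fixed $v$, a translation in $x$ at each time shows that $\int_{\T^d}|j_n-j|(x,v)\dd x$ is at most
\[
\int\!\!\int_\Omega\big|\ell(x,v+\dot\xi(t),\rho_n(t,x+y))-\ell(x,v+\dot\xi(t),\rho(t,x))\big|\dd x\dd t\,\eta_n({\rm d}y).
\]
By Proposition \ref{prop:strong}, $\rho_n(\cdot,\cdot+y)\to\rho$ in $L^{\max\{1,q-1\}}(\Omega)$, uniformly for $|y|\le\e_n$. So this expression tends to zero by (H2), and it is bounded by $C\la v\ra^k$. By (H4), $j_n\to j$ in $L^1(m_0)$.

All the plans have initial law $m_0$. Approximating $j$ in $L^1(m_0)$ by bounded continuous functions, we see that the right hand side of \eqref{eq:limit} tends to $\int\psi(\g)j(\g(0))\dd Q<\infty$. Since $\psi$ is arbitrary, $J(\g)\le j(\g(0))$ for $Q$-almost every $\g$. Proposition \ref{prop:upgrade} concludes the proof.
\end{proof}

\begin{remark}
If $\ell$ does not depend on $v$, the density of a local equilibrium is unique. Indeed, let $Q_1,Q_2$ be local equilibria, with costs $J_1,J_2$. By Lemma \ref{lem:regular}, $\cJ_i=J_i$ almost everywhere for both plans. Hence $\int J_1\dd Q_1\le\int J_1\dd Q_2$ and $\int J_2\dd Q_2\le\int J_2\dd Q_1$. Adding these gives $\int_\Omega(\ell(x,\rho_1)-\ell(x,\rho_2))(\rho_1-\rho_2)\le0$, so $\rho_1=\rho_2$.
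\end{remark}

\section{Existence of a Solution to the MFG System}\label{sec:6}

\begin{proof}[Proof of Theorem \ref{thm:pde}]
{\bf Step 1: the value function.} The relaxed cost is a Borel function of the initial time, the initial state and the control. Its infimum $u$ over the controls is therefore universally measurable \cite[Proposition 7.47]{BS}. The free trajectory gives
\[
0\le u(t,z)\le G(x+(T-t)v,v)+C\la v\ra^k\int_t^TMP(t',x+(t'-t)v)\dd t' .
\]
So $u\in L^1_\loc([0,T]\times Z)$, and $(u(t,\cdot)-G)_+\to0$ in $L^1_\loc$ as $t\uparrow T$. A curve on $[t,T]$ of bounded cost has $\|a_\g\|_{L^r}$ bounded, so it ends near its starting point when $T-t$ is small. Since $G$ is continuous, $(G-u(t,\cdot))_+\to0$ locally uniformly.

Let $\g$ be regular on $[t,t']$. By Lemma \ref{lem:regular}(i), its averaged cost on this interval has a limit as $R\to0$. Continuing $\g$ by an arbitrary admissible curve, we obtain
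\begin{equation}\label{eq:dpp}
u(t,\g(t))\le\int_t^{t'}\big[L(\g,a_\g)+\Phi(\cdot,\g)\big]+u(t',\g(t')).
\end{equation}
If $\g$ is regular on $[0,T]$ and optimal, then $u(t,\g(t))$ equals the remaining cost of $\g$ for every $t$. Indeed, it is at most this cost by definition, and at least this cost by \eqref{eq:dpp} on $[0,t]$. Equality then holds in \eqref{eq:dpp} for all $t<t'$.

\smallskip
{\bf Step 2: the Hamilton--Jacobi inequality.} Fix $a\in\R^d$ and $\tau>0$. For almost every $(t,z)$ with $t+\tau<T$, the curve of constant acceleration $a$ starting from $z$ at time $t$ is regular on $[t,t+\tau]$, by Fubini's theorem. The corresponding flow preserves Lebesgue measure on $Z$. We multiply \eqref{eq:dpp}, with $t'=t+\tau$, by a non-negative test function and integrate. After changing variables along the flow, dividing by $\tau$ and letting $\tau\to0$, we get
\[
Du+a\cdot D_vu+L(z,a)+\Phi\ge0\quad\text{in }\mathcal D'((0,T)\times Z),\qquad\text{where }Du:=\partial_tu+v\cdot D_xu .
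\]
As this holds for every $a$, both $Du$ and $D_vu$ are Radon measures. Their singular parts satisfy $(Du)^{\rm s}+a\cdot(D_vu)^{\rm s}\ge0$ for all $a$. Hence $(D_vu)^{\rm s}=0$ and $(Du)^{\rm s}\ge0$. Taking the supremum over rational $a$ in the absolutely continuous parts gives
\[
H(z,D_vu)\le(Du)^{\rm ac}+\Phi\qquad\text{almost everywhere}.
\]
Since $H(z,p)\ge c|p|^{r'}-C\la v\ra^k$, this completes the proof of (i) and (ii) in Definition \ref{def:weak}.

\smallskip
{\bf Step 3: the feedback formula.} By Lemma \ref{lem:regular}, $Q$-almost every $\g$ is optimal, regular, and satisfies $\int_0^TM(MP)(t,x_\g(t))\dd t<\infty$. Fix such a curve. Let $o_j(t)$ be the supremum over $R\le1/j$ of the average in \eqref{eq:lebesgue}. Then $o_j\le C\,MP(\cdot,x_\g)$ and $o_j\downarrow0$ almost everywhere.

Fix $t\in(0,T)$ with $o_j(t)\to0$, which is a Lebesgue point of every $o_j$ and of $MP(\cdot,x_\g)$, and an $L^r$-Lebesgue point of $a_\g$. Almost every $t$ qualifies. Write $z=(x,v)=\g(t)$, $a=a_\g(t)$ and $p=-D_aL(z,a)$. We show that $u(t,x,\cdot)$ has $L^1$-derivative $p$ at $v$.

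Let $\varphi(\varsigma)=\varsigma(1-|\varsigma|)^2$ on $[-1,1]$. Fix $\theta\in(0,1)$, and put $\tau=R/\theta$ for small $R$. For $w\in B_R$, let $\g^w$ be the admissible curve on $[t-\tau,t+\tau]$ with position
\[
x_\g(t')+\tau\varphi\big((t'-t)/\tau\big)\,w .
\]
It agrees with $\g$ at the times $t\pm\tau$. Also $\g^w(t)=(x,v+w)$ and $|\g^w-\g|\le CR$. If $w$ is uniform in $B_R$ and $0<|t'-t|<\tau$, its position at time $t'$ is uniform in a ball centred at $x_\g(t')$, of radius at most $\tau R$. The bound on $M(MP)$ and Fubini's theorem show that $\g^w$ is regular for almost every $w$.

Let $\Delta^+(w)$ and $\Delta^-(w)$ be the running cost of $\g^w$ minus that of $\g$, on $[t,t+\tau]$ and on $[t-\tau,t]$ respectively. We apply \eqref{eq:dpp} to $\g^w$ on each interval, and use equality for $\g$. This gives
\begin{equation}\label{eq:squeeze}
-\Delta^-(w)\le u(t,x,v+w)-u(t,x,v)\le\Delta^+(w).
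\end{equation}

When $\tau R\le1/j$, the absolute value of the congestion part of $\Delta^\pm$ has average over $B_R$ at most
\[
C\int_{t-\tau}^{t+\tau}\big(o_j+R\,MP(\cdot,x_\g)\big)\dd t' .
\]
After division by $R$, the upper limit as $R\to0$ is at most $Co_j(t)/\theta$. Since $j$ is arbitrary, this part is $o(R)$.

Now write $w=Re$. As $R\to0$, $a_\g(t+\tau\,\cdot)\to a$ in $L^r(-1,1)$. So by (H1) the Lagrangian part of $\Delta^+/R$ converges, uniformly in $e\in B_1$, to
\[
\frac1\theta\int_0^1\big[L(z,a+\theta\varphi''(\varsigma)e)-L(z,a)\big]\dd\varsigma .
\]
The same holds for $\Delta^-/R$, with the integral taken over $(-1,0)$. We have $\int_0^1\varphi''=-1$ and $\int_{-1}^0\varphi''=1$. As $\theta\to0$, these two limits thus tend uniformly to $p\cdot e$ and $-p\cdot e$. By \eqref{eq:squeeze}, the $L^1$-derivative exists and equals $p$. The relation $p=-D_aL(z,a)$ is equivalent to $a=-D_pH(z,p)$, which is \eqref{eq:feedback}.

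\smallskip
{\bf Step 4: conclusion.} By \eqref{eq:feedback}, the conditional law of $a_\g(t)$ given $(t,\g(t))$ is a Dirac mass. So $-D_pH(z,D_vu)$ agrees ${\rm d}t\otimes m(t)$-almost everywhere with a Borel field, which is in $L^r$ by Lemma \ref{lem:apriori}. Differentiating a test function along the curves and integrating against $Q$ gives the continuity equation. Finally, we integrate $u(0,\g(0))=J(\g)$ against $Q$ and use $L(z,a)=D_pH(z,p)\cdot p-H(z,p)$. This gives the energy equality.
\end{proof}

\section{Sobolev Estimates on the Density}\label{sec:7}

For product costs the normalization in Lemma \ref{lem:rigid} amounts to dividing each agent's cost by its own weight $\kappa$. This can be done before passing to the limit, on short time intervals.

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
Set $\Pi(t,x)=\int f(\rho^\e(t,x+y))\,\eta_\e({\rm d}y)$, so that $\Phi^h(t,z)=\kappa(z)\Pi(t,x+h)$. Let $E(t,h)\ge0$ be the integral over $\T^d$ in the statement. By \eqref{eq:law} and a translation, for almost every $t$ and all $h$,
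\begin{equation}\label{eq:E}
E(t,h)=\int_\Gamma\big[2\Pi(t,x_\g(t))-\Pi(t,x_\g(t)+h)-\Pi(t,x_\g(t)-h)\big]\dd Q .
\end{equation}

Let $\delta=|h|^{1/3}$. Fix $\chi_0\in C_c^\infty((0,1))$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[1/3,2/3]$. For $t_0\in(0,T-\delta)$ put $I=(t_0,t_0+\delta)$ and $\chi(t)=\chi_0((t-t_0)/\delta)$. Then $|h|\,\|\chi\|_{C^2}\le C\delta\le1$ if $h_0$ is small.

We have $\|v_\g\|_\infty+\|a_\g\|_{L^r}\le C\Lambda(\g)^{1/r}$, and $\log\kappa$ is Lipschitz. So, for $t\in I$,
\[
e^{-\omega}\le\frac{\kappa(\g(t))}{\kappa(\g(t_0))}\le e^{\omega},\qquad\omega=\omega(\g):=C\delta^{1/r'}\Lambda(\g)^{1/r}.
\]
We apply Lemma \ref{lem:shift} with $\pm h$, and divide by $e^\omega\kappa(\g(t_0))\ge c$. This gives
\[
e^{-2\omega}\int_I\Pi(t,x_\g)\dd t\le\int_I\Pi(t,x_\g\pm\chi h)\dd t+C\delta\int_IW_\g\dd t .
\]
Note that $\Pi(t,x_\g(t))\le CW_\g(t)$ and $1-e^{-2\omega}\le2\min\{1,\omega\}$. Adding the two inequalities and using \eqref{eq:E}, we obtain
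\[
\int_IE(t,\chi(t)h)\dd t\le C\int_\Gamma\big(\min\{1,\omega\}+\delta\big)\int_IW_\g\dd t\dd Q .
\]

Now integrate over $t_0\in(0,T-\delta)$. For each $t\in(\delta,T-\delta)$, we have $\chi(t)=1$ for a set of $t_0$ of measure at least $\delta/3$. Since $E\ge0$ and $\int_0^TW_\g\le C\Lambda$,
\[
\int_\delta^{T-\delta}E(t,h)\dd t\le C\int_\Gamma\big(\min\{1,\omega\}+\delta\big)\Lambda\dd Q .
\]
Let $\vartheta=\min\{1,r/(q-1)\}$. Then $\min\{1,\omega\}\le\omega^\vartheta$ and $1+\vartheta/r\le q'$. By Lemma \ref{lem:apriori}, the right hand side is at most $C\delta^{\vartheta/r'}=C|h|^\sigma$.

The last assertion follows from the inequality $(s-s')(s^{q-1}-s'^{\,q-1})\ge c(s^{q/2}-s'^{\,q/2})^2$ and the characterization of $H^\beta$ by differences.
\end{proof}

\appendix

\section{Oscillating Equilibria without Inertia}

The construction uses a constant current through two phases, as in the one-dimensional stationary examples of \cite{GNP}.

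\begin{proof}[Proof of Proposition \ref{prop:noinertia}]
Let $N(s)=s^{-2}+s^{\alpha-2}$ and $s_1=1/2$. Since $\alpha>2$, there is $s_2>1$ with $N(s_2)>N(s_1)$. Choose $j>0$ so that $s^\alpha-\frac12j^2N(s)$ takes the same value $E_0$ at $s_1$ and $s_2$. Given $\rho$, set
\[
V=\frac j\rho,\qquad b=\int_{\T^1}(1+\rho^\alpha)V\dd x,\qquad G'=b-(1+\rho^\alpha)V,\qquad\min G=0 .
\]
The mean of $\rho$ determines the measure of each phase, so $b$ does not depend on $\rho$. The function $G$ is periodic and bounded in $W^{1,\infty}$ independently of $\rho$. For almost every $x$ and all $v\in\R$,
\begin{equation}\label{eq:calib}
\tfrac12(v-b)^2+\big(1+\tfrac12v^2\big)\rho^\alpha+G'v=\tfrac12(1+\rho^\alpha)(v-V)^2+E_1,\qquad E_1:=E_0+\tfrac12b^2 .
\end{equation}

Drop the square on the right, average in $x$ over $(x-R,x+R)$, and integrate along any curve of finite cost. The average of $G$ converges uniformly to $G$ as $R\to0$. Hence the relaxed cost of every curve is at least $E_1T+G(x(0))$.

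The curves defined by $\int_{x(0)}^{x(t)}\rho=jt$ satisfy $\dot x=V(x)$ and preserve the measure $\rho\dd x$. They are bi-Lipschitz in time, so they are at Lebesgue points of $\rho$ for almost every $t$. By dominated convergence and \eqref{eq:calib}, their relaxed cost equals $E_1T+G(x(0))$. They therefore form an equilibrium with density $\rho$.
\end{proof}

\end{document}
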